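\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\SHG}{\underline{\mathrm{SHG}}}
\newcommand{\KHGm}{\underline{\mathrm{KHG}}^-}
\newcommand{\Ish}{\mathrm{I}^\sharp}
\newcommand{\HMt}{\widetilde{\mathrm{HM}}}
\newcommand{\tauG}{\tau_{\mathrm{G}}}
\newcommand{\taushG}{\tau^\sharp_{\mathrm{G}}}
\newcommand{\nushG}{\nu^\sharp_{\mathrm{G}}}
\newcommand{\mir}[1]{\overline{#1}}
\newcommand{\cs}{\mathbin{\sharp}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof that the gauge-theoretic tau invariants agree}
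\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghosh, Li, and Wong that Li's invariant
$\tauG$ equals Baldwin and Sivek's invariant $\taushG$, in both instanton and
monopole Floer theory. A diagram chase in the bypass exact triangles determines
exactly when a certain surgery map vanishes, and the rest is a count of
dimensions. The proof needs no maps induced by concordances and no grading
computations for connected sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{tau} invariant of Ozsv\'ath and Szab\'o \cite{OS} can be recovered
either from the \emph{minus} flavor of knot Floer homology or from the Heegaard
Floer homology of surgeries. In gauge theory, these two descriptions have led to
two separate definitions. Li \cite{Li} constructs a graded module $\KHGm$ as a
direct limit of sutured instanton or monopole homologies, and takes $\tauG(K)$
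to be the top grading of a non-torsion element. Baldwin and Sivek \cite{BSconc}
extract an integer $\nushG(K)$ from the cobordism maps of traces of surgeries on
$K$, and homogenize it to get a real number $\taushG(K)$. They work with
instantons, but their definition also makes sense for monopoles.

The purpose of this article is to give a simpler proof of the following theorem
of Ghosh, Li, and Wong.

\begin{theorem}[\cite{GLW}]\label{thm:main}
In both the instanton and the monopole setting, every knot $K \subset S^3$
satisfies $\tauG(K) = \taushG(K)$.
\end{theorem}

The existence of the limit defining $\taushG$ will come out of the proof.
Concordance invariance of $\tauG$, which is an ingredient in \cite{GLW}, is not
used. In the instanton setting it becomes a consequence of
\cite[Proposition~5.4]{BSconc}:

\begin{corollary}
The invariant $\tau_{\mathrm{I}} = \tau^\sharp_{\mathrm{I}}$ is an
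integer-valued concordance homomorphism, and its absolute value is at most the
smooth $4$-genus. \qed
\end{corollary}

\subsection*{Conventions}
As in \cite{GLW}, the letter $\mathrm{G}$ stands for either $\mathrm{I}$
(instantons) or $\mathrm{M}$ (monopoles). The coefficient field $\ring$ is
$\mathbb{C}$ in the first case and the mod-$2$ Novikov field in the second.
Knots are oriented, and $\mir{K}$ is the mirror of $K$.

\subsection{Strategy}

Let $X$ be the exterior of $K$, let $\Gamma_n$ be a pair of sutures of slope
$-n$, and let $V_n = \SHG(-X,-\Gamma_n)$. Zero-surgery on a meridian of $K$
induces a linear functional $F_n \colon V_n \to \ring$. We begin by finding
exactly when it vanishes.

\begin{proposition}\label{prop:threshold}
For $n \in \Z$, the map $F_n$ is nonzero if and only if
$n \geq 1 - 2\tauG(K)$.
\end{proposition}

After this, the Alexander grading is never needed again. By the surgery exact
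triangle, the proposition says that $\dim V_n$ is smallest at
$n = -2\tauG(K)$, and the formula $\tauG(\mir{K}) = -\tauG(K)$ follows at once.
That formula upgrades a one-sided inequality to each of the next two statements.

\begin{proposition}\label{prop:sum}
Any two knots $K, K' \subset S^3$ satisfy
$\tauG(K \cs K') = \tauG(K) + \tauG(K')$.
\end{proposition}

\begin{proposition}\label{prop:nu}
Every knot $K \subset S^3$ satisfies $|\nushG(K) - 2\tauG(K)| \leq 1$.
\end{proposition}

In both cases the one-sided inequality comes from performing disjoint surgeries
in two different orders. For Proposition~\ref{prop:sum} this misses the desired
bound by $1/2$, which is harmless because $\tauG$ is an integer.
Theorem~\ref{thm:main} then follows by homogenizing.

\subsection{Earlier work}

The proof in \cite{GLW} reaches additivity and the mirror formula in three
steps. It proves concordance invariance, by constructing maps on $\KHGm$ and
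showing that they respect $U$, the maps $F_n$, and the grading. It proves
superadditivity, by computing the grading shift of a connected sum map. It then
proves subadditivity, by following bypasses through auxiliary surfaces. Here
these steps are replaced by Lemma~\ref{lem:divide} and an ungraded argument for
connected sums.

Several ideas do come from \cite{GLW}: the use of $F_n$ to detect non-torsion
elements and its symmetry (Lemmas~\ref{lem:basic} and~\ref{lem:middle}), the
handles of Section~\ref{sec:sum}, and the commutative square of
Section~\ref{sec:identify}. We prove what we need of them, and assume no result
of that article.

The statement of Proposition~\ref{prop:threshold} is not new. Building on
\cite{GLW}, Li and Ye collect several characterizations of $\tau_{\mathrm{I}}$
of this kind in \cite[Section~4]{LYtorsion}. In \cite[Section~6]{LYsurgery} they
use bypass triangles to study the instanton maps $F_n$ for knots in more general
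$3$-manifolds; this is the closest precedent for our
Section~\ref{sec:threshold}. Our contribution is a short direct proof of
Proposition~\ref{prop:threshold}, and the observation that proving it first
removes most of the remaining work. In particular, we do not need the connected
sum formula of Ghosh and Zemke \cite{GZ}.

\subsection{Organization}

Section~\ref{sec:prelim} states the background results and definitions.
Propositions~\ref{prop:threshold} and~\ref{prop:sum} are proved in
Sections~\ref{sec:threshold} and~\ref{sec:sum}, respectively.
Section~\ref{sec:identify} proves Proposition~\ref{prop:nu} and
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sutured homology and surgery}

For a balanced sutured manifold $(M,\gamma)$, write
$V(M,\gamma) = \SHG(-M,-\gamma)$, omitting $\gamma$ when it is understood. This
finite-dimensional vector space is computed from a closure $(Y,R)$ of
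$(M,\gamma)$ \cite{KM}. The maps below are well defined up to nonzero scalars
\cite{BSnat}, and we fix representatives.

In the instanton setting, given a $1$-cycle $\zeta$ in the interior of $M$, we
write $V(M;\zeta)$ for the space obtained by adding $\zeta$ to the cycle that
specifies the bundle on $Y$. Its isomorphism type depends only on the mod-$2$
class of $\zeta$. In the monopole setting, $\zeta$ is to be ignored throughout.

We use the following standard facts.

\begin{enumerate}
\item[(S1)] The dimension of $V(M,\gamma)$ is unchanged by reversing the
orientation of $M$ or of $\gamma$, or by attaching a product $1$-handle. It is
multiplicative under disjoint union. For a solid torus with two sutures, it is
$1$ if they are longitudes and $0$ if they are meridians \cite{KM}.

\item[(S2)] For a closed manifold $Z$, let $Z(1)$ be the complement of a ball,
with one suture. Then $V(Z(1))$ has the same dimension as $\Ish(Z)$
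\cite{KM,BSstein} or as $\HMt(Z)$ \cite{Lek,BSequiv,KLT}, according to the
setting. This dimension is $1$ for $S^3$ and $2$ for $S^1 \times S^2$.

\item[(S3)] Let $c$ be a framed knot in the interior of $M$, disjoint from
$\zeta$. Let $c'$ be its framing push-off, and $M_k$ the result of $k$-surgery
on $c$. The $2$-handle cobordism between closures induces a map $\Phi_c$, which
lies in an exact triangle \cite{KMOS,Sca}
\[
  V(M_{-1};\zeta+c') \longrightarrow V(M;\zeta)
  \xrightarrow{\ \Phi_c\ } V(M_0;\zeta) \longrightarrow V(M_{-1};\zeta+c').
\]
The maps associated to disjoint knots commute up to scalars, since both
composites come from the same cobordism.
\end{enumerate}

Exactness lets us read off properties of $\Phi_c$ from dimensions. In an exact
triangle $A \to B \to C \to A$, the map $B \to C$ is surjective if and only if
$\dim B = \dim A + \dim C$. It is injective if and only if
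$\dim C = \dim A + \dim B$.

The extra cycles will be harmless, by the following standard consequence of
excision.

\begin{lemma}\label{lem:twist}
If $\zeta$ is homologous mod $2$ to a cycle in $\partial M$, then
$\dim V(M;\zeta) = \dim V(M)$.
\end{lemma}

\begin{proof}
Move $\zeta$ into $\partial M$, where it crosses $\gamma$ an even number of
times. Join the crossing points in pairs by arcs $a$ in the connected auxiliary
surface $\Sigma$. Adding the boundaries of the rectangles $[-1,1] \times a$
moves $\zeta$ into the boundary of $M \cup ([-1,1] \times \Sigma)$. So in the
closure, $\zeta$ is homologous mod $2$ to a cycle on $R$. By excision along $R$,
adding this cycle tensors $V(M)$ with the top eigenspace for $S^1 \times R$ with
the corresponding bundle, and that space is one-dimensional
\cite[Theorem~7.7 and Proposition~7.8]{KM}.
\end{proof}

We shall apply (S3) to push-offs of curves $c \subset \partial M$ that meet
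$\gamma$ twice, always with the framing given by $\partial M$. Let $M[c]$ be the
result of attaching a contact $2$-handle along $c$. Then $M_0$ is $M[c]$ with a
product $1$-handle attached, and $\Phi_c$ is, by definition, the contact
$2$-handle map $V(M) \to V(M[c])$ \cite{BSmon,BSinst}. The manifold $M_{-1}$ is
$M$ with its sutures changed by a Dehn twist along $c$, and
Lemma~\ref{lem:twist} applies to $c'$.

Suppose that $\partial M$ is the boundary torus of a knot exterior, with
meridian $\mu$, Seifert longitude $\lambda$, and $\mu \cdot \lambda = 1$. Then
this Dehn twist acts on homology by
\begin{equation}\label{eq:dehn}
  s \longmapsto s + (c \cdot s)\,c.
\end{equation}
The sign is fixed by the case $c = \mu$, since blowing down a $(-1)$-framed
meridian raises slopes by one.

\subsection{$\KHGm$ and $\tauG$}

Let $K \subset S^3$ have exterior $X$, and let $S$ be a Seifert surface of
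minimal genus $g$. Let $\Gamma_n$ and $\Gamma_\mu$ be the pairs of sutures of
classes $\pm(\lambda - n\mu)$ and $\pm\mu$. Put
\[
  V_n = V(X,\Gamma_n), \qquad V_\mu = V(X,\Gamma_\mu), \qquad d_n = \dim V_n.
\]
The following facts underlie the construction of $\KHGm$ and of the exact
triangle for its $U$ map in \cite[Section~5]{Li}. We state them in the
normalization of \cite[Section~2.2]{LYsurgery}.

\begin{enumerate}
\item[(B1)] For each $n \in \Z$ and each sign, there is a bypass exact triangle
\cite{BSmon,BStrefoil}
\[
  V_n \xrightarrow{\ \psi_\pm\ } V_{n+1} \xrightarrow{\ \pi_\pm\ } V_\mu
  \xrightarrow{\ \iota_\pm\ } V_n.
\]
These triangles exist for any manifold with the same boundary as $X$. Their maps
are defined by contact handles, and so commute up to scalars with $\Phi_c$ for
an interior knot $c$.

\item[(B2)] For all $n \in \Z$, we have, up to nonzero scalars,
\[
  \psi_+\psi_- = \psi_-\psi_+, \qquad \pi_+\psi_- = \pi_+, \qquad
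  \psi_-\iota_+ = \iota_+.
\]
These express equalities between contact structures on a thickened torus
\cite{Hon}, by way of the functoriality of gluing maps in either theory
\cite{Ligluing}. We rescale the maps $\psi_+$, one $n$ at a time, so that the
first relation holds exactly.

\item[(B3)] The surface $S$ induces gradings
$V_\mu = \bigoplus_{i \in \Z} V_\mu^i$ and, for $n \geq 1$,
$V_n = \bigoplus_{i \in \Z + (n-1)/2} V_n^i$. We have $V_\mu^i = 0$ for
$|i| > g$, and for $n \geq 1$ the triangles in (B1) split into exact triangles
\[
  V_n^{i \pm 1/2} \xrightarrow{\ \psi_\pm\ } V_{n+1}^i \longrightarrow
  V_\mu^{i \mp n/2} \longrightarrow V_n^{i \pm 1/2}.
\]
\end{enumerate}

We suppress $n$ from the names of these maps, and write $\psi_\pm^r$ for an
$r$-fold composite.

\begin{definition}[\cite{Li}]
The module $\KHGm(-S^3,K)$ is the direct limit of the spaces $V_n$ under
$\psi_-$, with $U$ acting by $\psi_+$. An element of $V_n^i$ represents a class
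of Alexander grading $i - (n-1)/2$. The invariant $\tauG(K)$ is the largest
Alexander grading of a homogeneous class that is not killed by any power of $U$.
\end{definition}

The module vanishes in gradings above $g$ \cite[Theorem~1.1]{Li}, and
non-torsion classes are produced in Lemma~\ref{lem:middle} below, so $\tauG(K)$
is an integer.

\subsection{$\taushG$}

Let $s_m = s_m(K)$ be the dimension of $\Ish(S^3_m(K))$ or of $\HMt(S^3_m(K))$.
The trace of $m$-surgery, with the bundle chosen in \cite[Section~2.2]{BSconc}
in the instanton case, induces the first map in an exact triangle
\[
  \Ish(S^3) \longrightarrow \Ish(S^3_m(K)) \longrightarrow \Ish(S^3_{m+1}(K))
  \longrightarrow \Ish(S^3),
\]
and likewise for $\HMt$ \cite{Blo}. Thus $s_{m+1} = s_m + 1$ if the trace map
vanishes, and $s_{m+1} = s_m - 1$ otherwise.

\begin{definition}[\cite{BSconc}]
Let $N(K)$ be the least $m \geq 0$ for which the trace map vanishes, or
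equivalently for which $s_{m+1} > s_m$. Writing $kK$ for the connected sum of
$k$ copies of $K$, set
\[
  \nushG(K) = N(K) - N(\mir{K}), \qquad
  \taushG(K) = \lim_{k \to \infty} \frac{\nushG(kK)}{2k}.
\]
\end{definition}

\section{The vanishing threshold and $\tauG$}\label{sec:threshold}

In this section we fix $K$, write $\tau = \tauG(K)$, and prove
Proposition~\ref{prop:threshold}.

Let $\alpha$ be a push-off of $\mu$ into $X$. Zero-surgery on $\alpha$ turns $X$
into a solid torus $T$ with meridian $\mu$. By (S1), we have
$V(T,\Gamma_n) \cong \ring$ and $V(T,\Gamma_\mu) = 0$. Define
\[
  F_n = \Phi_\alpha \colon V_n \longrightarrow V(T,\Gamma_n) \cong \ring.
\]
We write $F$ when the index is clear.

\begin{lemma}\label{lem:basic}
The maps $F_n$ have the following properties.
\begin{enumerate}
\item $d_n - d_{n-1}$ equals $1$ if $F_n \neq 0$, and $-1$ if $F_n = 0$.
\item For $x \in V_n$ and either sign, $F(\psi_\pm x) \neq 0$ if and only if
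$F(x) \neq 0$.
\item For odd $n \geq 1$, the map $F$ is nonzero on $V_n^i$ if and only if it is
nonzero on $V_n^{-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:dehn}, $(-1)$-surgery on $\alpha$ gives $(X,\Gamma_{n-1})$.
Apply (S3) and Lemma~\ref{lem:twist}.

(2) The bypass maps commute with $\Phi_\alpha$. On $T$ they are isomorphisms,
because $V(T,\Gamma_\mu) = 0$.

(3) The grading comes from a closure $(Y,R)$ in which $S$ extends to a closed
surface $\overline{S}$. The space $V_n^i$ is cut out by prescribing an extremal
value on $R$ and the value $2i$ on $\overline{S}$; the values are evaluations of
$c_1(\mathfrak{s})$ for monopoles, and generalized eigenvalues for instantons.
Each theory has a symmetry that negates both values and commutes with cobordism
maps up to scalars. For monopoles it is conjugation of
$\mathrm{Spin}^c$ structures, which also reverses the curve defining the local
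system. For instantons it is multiplication by $(\sqrt{-1})^k$ in degree
$k \in \Z/8$. Since $(Y,-R)$ is a closure of $(X,-\Gamma_n)$, we get an
isomorphism $V(X,\Gamma_n) \to V(X,-\Gamma_n)$ that negates the grading and
intertwines the maps $\Phi_\alpha$.

Now identify $\partial X$ with $\mathbb{R}^2/\Z^2$ so that
$\partial S = \{y = 0\}$ and $\Gamma_n = \{nx + y \in \frac12 \Z\}$. Translation
by $(\frac{1}{2n},0)$ preserves $\partial S$ and carries $-\Gamma_n$ to
$\Gamma_n$. It extends to a diffeomorphism of $X$ that preserves $S$ and is
supported in a collar missing $\alpha$. This identifies $V(X,-\Gamma_n)$ with
$V_n$, respecting both the grading and $\Phi_\alpha$.
\end{proof}

\begin{lemma}\label{lem:middle}
For all sufficiently large odd $n$, the following hold.
\begin{enumerate}
\item $F$ restricts to an isomorphism $V_n^0 \to \ring$.
\item The highest and lowest gradings of $V_n$ on which $F$ is nonzero are $h$
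and $-h$, where $h = \tau + (n-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n \geq 2g+3$ be odd. By (B3), the maps
\[
  \psi_+ \colon V_{n-1}^{i+1/2} \to V_n^i \quad (i \leq -1), \qquad
  \psi_- \colon V_{n-1}^{i-1/2} \to V_n^i \quad (i \geq 1)
\]
are isomorphisms. Their domains are all the summands of $V_{n-1}$, so
$d_n - d_{n-1} = \dim V_n^0 \geq 0$. Lemma~\ref{lem:basic}(1) now gives
$\dim V_n^0 = 1$ and $F_n \neq 0$.

Any homogeneous $x \in V_k^i$, with $k \geq 1$, can be moved into $V_n^0$ for
every large odd $n$: apply $\psi_+^a\psi_-^b$ with $a + b = n - k$ and
$a - b = 2i$. Taking one such $x$ with $F(x) \neq 0$ and using
Lemma~\ref{lem:basic}(2) proves (1).

The class of a homogeneous $x$ in $\KHGm$ is non-torsion exactly when
$\psi_+^a\psi_-^b x \neq 0$ for all $a,b \geq 0$. This holds if $F(x) \neq 0$,
by Lemma~\ref{lem:basic}(2). It fails if $F(x) = 0$, because by (1) the element
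$x$ dies on being moved into $V_n^0$. Hence $\tau$ is the maximum of
$i - (k-1)/2$ over the summands $V_k^i$ on which $F$ is nonzero. Applying
$\psi_-$ shows that this maximum is attained for every large $k$. This gives the
highest grading in (2), and Lemma~\ref{lem:basic}(3) gives the lowest.
\end{proof}

The next lemma is the key step. It says that applying $\psi_-$ cannot make an
element more divisible by $\psi_+$. It involves no gradings, and holds for every
$n \in \Z$.

\begin{lemma}\label{lem:divide}
Let $x \in V_n$ and $r \geq 0$. If $\psi_- x \in \im \psi_+^r$, then
$x \in \im \psi_+^r$.
\end{lemma}

\begin{proof}
We induct on $r$, the case $r = 0$ being trivial. Suppose that
$\psi_- x = \psi_+^r y$ with $r \geq 1$. By (B2), $\pi_+ x$ is a multiple of
$\pi_+\psi_- x$, which is zero. So $x = \psi_+ x'$ for some $x'$, and
\[
  \psi_- x' - \psi_+^{r-1} y \in \ker\psi_+ = \im\iota_+ = \im(\psi_-\iota_+).
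\]
Write this element as $\psi_- z$ with $z \in \im\iota_+ = \ker\psi_+$. Then
$\psi_-(x' - z) = \psi_+^{r-1} y$, so $x' - z \in \im\psi_+^{r-1}$ by induction.
Therefore $x = \psi_+(x' - z) \in \im\psi_+^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Fix $m \in \Z$. Choose an odd $n \geq m$ beyond which Lemma~\ref{lem:middle}
applies, and let $h$ be as in that lemma. Note that $h \geq 0$ and
$n - 2h = 1 - 2\tau$.

Choose $x_\pm \in V_n^{\pm h}$ with $F(x_\pm) \neq 0$. Then $\psi_+^{2h} x_+$
and $\psi_-^{2h} x_-$ are nonzero vectors in the line $V_{n+2h}^0$, so
$\psi_-^{2h} x_- \in \im\psi_+^{2h}$. Applying Lemma~\ref{lem:divide} repeatedly
gives $x_- = \psi_+^{2h} x$ for some $x \in V_{1-2\tau}$. By
Lemma~\ref{lem:basic}(2), we have $F(x) \neq 0$, and hence $F_m \neq 0$ if
$m \geq 1 - 2\tau$.

Conversely, suppose that $x \in V_m$ has $F(x) \neq 0$. Let $r = n - m$, and
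consider the elements $y = \psi_-^r x$ and $z = \psi_+^r x$ of $V_n$. Some
homogeneous component $y_i$ of $y$ has $F(y_i) \neq 0$. Comparing components in
$\psi_+^r y = \psi_-^r z$ gives $\psi_+^r y_i = \psi_-^r z_{i-r}$, so
$F(z_{i-r}) \neq 0$ as well. Both $i$ and $i - r$ therefore lie in $[-h,h]$.
Thus $r \leq 2h$, which is to say $m \geq 1 - 2\tau$.
\end{proof}

\begin{corollary}\label{cor:mirror}
We have $\tauG(\mir{K}) = -\tauG(K)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:threshold} and Lemma~\ref{lem:basic}(1), the sequence
$d_n(K)$ attains its minimum only at $n = -2\tauG(K)$. By (S1), we have
$d_n(\mir{K}) = d_{-n}(K)$.
\end{proof}

\section{Additivity of $\tauG$}\label{sec:sum}

In this section we prove Proposition~\ref{prop:sum}. Primes denote objects
associated to $K'$.

\begin{lemma}\label{lem:sum}
If $F_m \neq 0$ for $K$ and $F_n \neq 0$ for $K'$, then $F_{m+n} \neq 0$ for
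$K \cs K'$.
\end{lemma}

\begin{proof}
Choose a point $p$ on the suture of $(X,\Gamma_m)$ that is oriented like $K$,
and a corresponding point $p'$ for $(X',\Gamma_n)$. Form $Q$ by joining the two
sutured manifolds with a product $1$-handle whose feet are at $p$ and $p'$. The
chosen sutures merge into one suture $\sigma$, which divides the side of the
handle into two strips, one in $R_+$ and one in $R_-$.

Take meridians through $p$ and $p'$, each meeting the sutures twice. Delete
their arcs under the feet, and join the remaining arcs along the two strips. The
resulting curve $\delta$ misses $\sigma$ and meets each of the other two sutures
once. Let $\mu \subset \partial X$ and $\mu' \subset \partial X'$ be parallel
meridians avoiding the feet. Then $\delta$, $\mu$, and $\mu'$ are disjoint, and
each meets the sutures twice.

The $1$-handle and the $2$-handle along $\delta$ together form a thickened
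annulus, which glues $X$ to $X'$ along meridional annuli. So $Q[\delta]$ is the
exterior of $K \cs K'$. It has two sutures, since the contact $2$-handle merges
the two that meet $\delta$. The suture $\sigma$ runs once along $K \cs K'$, and
represents $-m\mu - n\mu' = -(m+n)\mu$ in the first homology of the exterior.
Hence the sutures of $Q[\delta]$ are $\Gamma_{m+n}$.

Now attach all three $2$-handles, in the order $\mu$, $\mu'$, $\delta$.
\begin{itemize}
\item We have $Q[\mu] \cong (X',\Gamma_n)$. By (S1), the triangle for $\mu$ has
terms of dimensions $d_{m-1}d'_n$, $d_m d'_n$, and $d'_n$. Since
$d_m = d_{m-1} + 1$, the map $\Phi_\mu$ is surjective.
\item The next map $\Phi_{\mu'}$ is $F_n$ for $K'$, so it surjects onto
$V(S^3(1)) \cong \ring$.
\item In $S^3(1)$, the push-off of $\delta$ is a $0$-framed unknot. By (S2), its
triangle has terms of dimensions $1$, $1$, and $2$, so $\Phi_\delta$ is
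injective.
\end{itemize}
The composite is therefore nonzero. By (S3), it is also nonzero in the order
$\delta$, $\mu$, $\mu'$, and in that order the middle map is $F_{m+n}$ for
$K \cs K'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Take $m = 1 - 2\tauG(K)$ and $n = 1 - 2\tauG(K')$. By
Proposition~\ref{prop:threshold} and Lemma~\ref{lem:sum}, we have
$m + n \geq 1 - 2\tauG(K \cs K')$, that is,
\[
  \tauG(K \cs K') \geq \tauG(K) + \tauG(K') - \tfrac12.
\]
The invariants are integers, so the $\frac12$ may be dropped. The opposite
inequality follows by applying this to the mirrors and using
Corollary~\ref{cor:mirror}.
\end{proof}

\section{Comparing the tau invariants}\label{sec:identify}

It remains to pass from the knot exterior to closed surgeries. Again we write
$\tau = \tauG(K)$.

\begin{lemma}\label{lem:trace}
If $m \leq 2\tau - 2$, then $s_{m+1} < s_m$.
\end{lemma}

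\begin{proof}
Let $n = -m-1$. Then $n \geq 1 - 2\tau$, so $d_n = d_{n-1} + 1$. The curve
$\lambda + m\mu$ meets $\Gamma_n$ twice. Let $\beta$ be a push-off of it, lying
closer to $\partial X$ than $\alpha$ does. Write $X_{a,b}$ for the result of
$a$-surgery on $\alpha$ and $b$-surgery on $\beta$ in $(X,\Gamma_n)$.

Since $(\lambda + m\mu) \cdot (\lambda - n\mu) = -1$, formula \eqref{eq:dehn}
gives
\[
  X_{-1,\infty} = (X,\Gamma_{n-1}), \qquad X_{0,\infty} = (T,\Gamma_n), \qquad
  X_{0,-1} = (T,\Gamma_\mu).
\]
Zero-surgery on $\beta$ cuts along the torus containing $\beta$, fills both
sides along $\beta$, and takes the connected sum. The outer side becomes a solid
torus $T'$ with two longitudinal sutures. Hence
\[
  X_{-1,0} = S^3_{m+1}(K) \cs T', \qquad X_{\infty,0} = S^3_m(K) \cs T', \qquad
  X_{0,0} = S^3 \cs T'.
\]
As $Z \cs T'$ is $Z(1)$ with a product $1$-handle attached, the spaces $V$ of
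these three manifolds have dimensions $s_{m+1}$, $s_m$, and $1$.

Following the choice of bundles in \cite[Section~2.2]{BSconc}, let $\zeta$ be
$m$ times a meridian of $K$, placed deeper in $X$ than $\alpha$. By (S3), the
square
\[
  \xymatrix{
    V(X_{\infty,\infty};\zeta) \ar[r]^-{\Phi_\beta} \ar[d]_{\Phi_\alpha} &
    V(X_{\infty,0};\zeta) \ar[d]^{\Phi_\alpha} \\
    V(X_{0,\infty};\zeta) \ar[r]^-{\Phi_\beta} & V(X_{0,0};\zeta)
  }
\]
commutes up to a scalar. Lemma~\ref{lem:twist} applies to every cycle in a knot
exterior or a solid torus. So the triangle for the left map has terms of
dimensions $d_{n-1}$, $d_n$, and $1$, and that map is surjective. The bottom map
is an isomorphism, because the third term of its triangle comes from
$(T,\Gamma_\mu)$ and vanishes. It follows that the right map surjects onto a
line, and so
\[
  \dim V(X_{\infty,0};\zeta) = \dim V(X_{-1,0};\zeta + \alpha') + 1.
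\]
Finally, $[\zeta] = m\mu$ is zero in $H_1(S^3_m(K))$, and
$[\zeta + \alpha'] = (m+1)\mu$ is zero in $H_1(S^3_{m+1}(K))$. The last equation
therefore reads $s_m = s_{m+1} + 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nu}]
We have $s_m(\mir{K}) = s_{-m}(K)$. Applying Lemma~\ref{lem:trace} to both $K$
and $\mir{K}$, and using Corollary~\ref{cor:mirror}, we obtain
\[
  s_{m+1} < s_m \ \text{ for } m \leq 2\tau - 2, \qquad
  s_{m+1} > s_m \ \text{ for } m \geq 2\tau + 1.
\]
Thus $N(K) = 0$ if $\tau < 0$, while $N(K) \in \{0,1\}$ if $\tau = 0$, and
$|N(K) - 2\tau| \leq 1$ if $\tau > 0$. The same statements hold for $\mir{K}$
with $-\tau$ in place of $\tau$. In each case,
$|N(K) - N(\mir{K}) - 2\tau| \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sum} and~\ref{prop:nu}, we have
$|\nushG(kK) - 2k\,\tauG(K)| \leq 1$ for all $k \geq 1$. Dividing by $2k$ shows
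that the limit defining $\taushG(K)$ exists and equals $\tauG(K)$.
\end{proof}

\end{document}
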